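\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\SLC}{{SL(2,{\mathbb C})}}
\newcommand{\cas}{\lambda_{\SLC}}
\newcommand{\lng}{{\mathcal L}}
\newcommand{\bn}{{\boldsymbol n}}
\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\artanh}{\operatorname{artanh}}

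\begin{document}

\title[The $\SLC$ Casson invariant for all surgeries on two-bridge knots]
{The $\SLC$ Casson invariant for all Dehn surgeries on two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\SLC$ Casson invariant of every Dehn surgery on a two-bridge knot, removing the admissibility hypothesis from the surgery formula of Boden and Curtis. Their formula turns out to hold at every slope $p/q$ with $p$ not divisible by four, and we find the correction terms at the remaining slopes. As a consequence, every nontrivial surgery on a hyperbolic two-bridge knot $K$ has invariant at least $(\det K-1)/2$, with equality exactly for the toroidal surgeries. We also show that the invariant is computable in polynomial time away from the boundary slopes divisible by four, while at those slopes it is $\#\mathrm P$-hard.
\end{abstract}

\maketitle

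\section*{Introduction}

This paper computes the $\SLC$ Casson invariant of every 3-manifold obtained by Dehn surgery on a two-bridge knot $K=K(\al,\be)$. The invariant is due to Curtis \cite{C}, who proved a surgery formula for small knots. Boden and Curtis made the formula explicit for twist knots \cite{BC1} and then, using work of Hatcher and Thurston \cite{HT} and of Ohtsuki \cite{O}, for all two-bridge knots \cite[Theorem 2.5]{BC2}. The invariant has since been applied to cosmetic surgery \cite{IS} and related to $\SLC$ Floer cohomology \cite{N}, and Ohtsuki's count of ideal points was recently rederived in \cite{CEO}. The formula requires the slope $p/q$ to be admissible, which excludes the strict boundary slopes and certain slopes determined by the Alexander polynomial.

Theorem \ref{main} covers all slopes. If $4\nmid p$, the formula of \cite{BC2} holds with no hypothesis. If $4\mid p$, it fails at every inadmissible slope, and the difference is a sum of two terms. For $p\neq0$ the first counts the roots of the Alexander polynomial with $t^{p/2}=1$, and for $p=0$ it counts all the roots with certain local multiplicities. The second occurs only at boundary slopes and is given by the orders of vanishing of explicit power series.

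Our first application is to nontriviality. In \cite[Theorem 2.9]{BC2}, the invariant is shown to be positive for nontrivial surgeries on a hyperbolic two-bridge knot, apart from certain toroidal surgeries. Theorem \ref{nontriv} removes the exceptions and replaces positivity by the optimal lower bound $(\al-1)/2$, which is attained exactly at the toroidal surgeries.

Our second application concerns whether the orders of vanishing can be replaced by a formula as simple as the one for admissible slopes. At the largest boundary slope we express them through vanishing sums of products of cosines, and we show that such sums can count the 3-edge-colorings of any cubic graph. Hence no formula valid at all slopes can be evaluated in polynomial time unless $\mathrm P=\mathrm P^{\#\mathrm P}$ (Theorem \ref{hard}). Hardness results for other 3-manifold invariants appear in \cite{KM,KS}.

The main tool is a product formula for the eigenvalue of the longitude along a path in the Farey graph. It rests on the description of two-bridge knot representations by Markoff maps \cite{Bo}, for which see \cite{ASWY,LS,Ch}. Its factors are a form of the edge weights of Tan, Wong and Zhang \cite{TWZ}, and it is a multiplicative analogue of the cusp shape formula of Lee and Sakuma \cite{LS}.

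Section \ref{prelim} fixes notation and recalls the formula for admissible slopes. In Section \ref{surgery} we prove the product formula, study the ideal, parabolic and reducible points of the curve of representations, and deduce the surgery formula. Section \ref{apps} contains the two applications.

\section{Preliminaries}\label{prelim}

Let $\Sigma=H_1\cup H_2$ be a Heegaard splitting, of genus at least two, of a closed oriented 3-manifold, and write $X^*(\cdot)$ for the variety of irreducible $\SLC$ characters. Then $X^*(H_1)$ and $X^*(H_2)$ are smooth subvarieties of complementary dimension in the smooth variety $X^*(\partial H_1)$, and they meet in $X^*(\Sigma)$. The invariant is
$$\cas(\Sigma)=\sum_\chi m_\chi,$$
where $\chi$ runs over the isolated points of the intersection and $m_\chi$ is the intersection multiplicity \cite{C,BC1}. It does not depend on the orientation of $\Sigma$.

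Throughout, $K=K(\al,\be)$ with $\al$ odd, $0<\be<\al$ and $\gcd(\al,\be)=1$. Its determinant is $\al$, its mirror image is $K(\al,\al-\be)$, and it is hyperbolic unless $\be\in\{1,\al-1\}$. We put $d=(\al-1)/2$. We write $\Delta(t)$ for the Alexander polynomial and $Y_{p/q}$ for the result of $(p/q)$--surgery, where $p$ and $q\geq0$ are coprime.

By an {\sl expansion} we mean a sequence $\bn=(n_1,\dots,n_k)$ of integers with $|n_i|\geq2$ such that
$$\frac\be\al=n_0+\frac1{[n_1,\dots,n_k]},\qquad\text{where } [n_1,\dots,n_k]=n_1-\frac1{[n_2,\dots,n_k]},\quad [n_k]=n_k.$$
Here $n_0=0$ if $n_1>0$ and $n_0=1$ if $n_1<0$. (The convention of \cite{BC2} differs by the signs of alternate entries.) Set
$$s(\bn)=\sum_{i=1}^k\sgn n_i,\qquad \wt(\bn)=\prod_{i=1}^k(|n_i|-1).$$
Exactly one expansion has all entries even. Its length is even, it has $n_0\equiv\be \pmod 2$, and we write $s_0$ for its value of $s$. By \cite{HT}, the boundary slopes of $K$ are the integers
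\begin{equation}\label{slope}
N_\bn=2(s(\bn)-s_0)\equiv 2k\pmod4 .
\end{equation}
Passing to the mirror image negates all expansions and all slopes. By \cite{O} and \cite[Proposition 2.3]{BC2}, the total Culler--Shalen seminorm is
\begin{equation}\label{norm}
\|p/q\|_T=\frac12\Big(-|p|+\sum_\bn\wt(\bn)\,|p-N_\bn q|\Big).
\end{equation}
Put $p'=p$ for $p$ odd and $p'=p/2$ for $p$ even. The slope $p/q$ is {\sl admissible} if it is not a strict boundary slope and no root of $\Delta$ satisfies $t^{p'}=1$. For such slopes, \cite[Theorem 2.5]{BC2} states that
\begin{equation}\label{old}
\cas(Y_{p/q})=\begin{cases}\frac12\|p/q\|_T-\frac14(\al-1)&\text{if $p$ is odd,}\\ \frac12\|p/q\|_T&\text{if $p$ is even.}\end{cases}
\end{equation}

An expansion determines vectors $V_0=(-1,0)$, $V_1=(n_0,1)$ and $V_{i+1}=n_iV_i-V_{i-1}$, any two consecutive ones forming a basis of $\ZZ^2$. The quotients $r_i$ of their coordinates form a path in the Farey graph from $r_0=\infty$ to $r_{k+1}=\be/\al$, with $r_i\in[0,1]$ for $i\geq1$. For $i\geq1$, both $r_{i+1}-r_i$ and the product of the second coordinates of $V_i$ and $V_{i+1}$ have the sign of $n_i$. The denominators $\al_i\geq 0$ of the $r_i$ satisfy
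\begin{equation}\label{denom}
\al_{i+1}=|n_i|\,\al_i-\sgn(n_{i-1}n_i)\,\al_{i-1},
\end{equation}
so the differences $\al_{i+1}-\al_i$ are positive and nondecreasing.

\begin{lemma}\label{moment}
Let $a>b>0$ be coprime. Summing over the sequences $\bn$ with $|n_i|\geq2$ and $[n_1,\dots,n_k]=a/b$, we have
$$\sum\wt(\bn)=a-b,\qquad \sum\wt(\bn)s(\bn)=a-1.$$
Summing over all expansions of $\be/\al$, we have $\sum\wt(\bn)=\al$ and $\sum\wt(\bn)s(\bn)=0$.
\end{lemma}

\begin{proof}
Every such continued fraction has absolute value greater than one, so $|n_1-a/b|<1$. If $b=1$, the only sequence is $(a)$. Otherwise write $a=nb+c$ with $0<c<b$. Either $n_1=n$ and $[n_2,\dots,n_k]=-b/c$, or $n_1=n+1$ and $[n_2,\dots,n_k]=b/(b-c)$. By induction the two sums are
$$(n-1)(b-c)+nc=a-b,\qquad (a-b)-(n-1)(b-1)+n(b-1)=a-1.$$
(For $n=1$ the first alternative does not occur, and its terms vanish.) For the last statement, apply this to $\al/\be$ and, after changing signs, to $-\al/(\al-\be)$.
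\end{proof}

Now suppose $\be$ is odd. The knot group is $\langle x,y\mid xw=wy\rangle$, where
$$w=y^{\ep_1}x^{\ep_2}\cdots y^{\ep_{\al-2}}x^{\ep_{\al-1}},\qquad \ep_i=(-1)^{\lfloor i\be/\al\rfloor}=\ep_{\al-i}.$$
Let $w^*$ be the reverse of $w$, which is also $w$ with $x$ and $y$ exchanged, and let $\ep$ be the even integer $\sum\ep_i$. We orient $S^3$ so that $x$ and $\lng=x^{-2\ep}ww^*$ are a standard meridian and longitude. Following Riley \cite{R}, substitute
\begin{equation}\label{riley}
x=\begin{pmatrix}M&1\\0&M^{-1}\end{pmatrix},\quad y=\begin{pmatrix}M&0\\u&M^{-1}\end{pmatrix}.
\quad\text{Then}\quad xw-wy=\phi\begin{pmatrix}0&1\\-u&0\end{pmatrix}.
\end{equation}
Here $t=M^2$, the polynomial $\phi\in\ZZ[t^{\pm1}][u]$ has leading term $\pm u^d$, and $\phi(t,0)=\Delta(t)$ up to a unit. Let $C\subset\CC^*\times\CC$ be the curve of points $(M,u)$ with $\phi=0$. Every irreducible representation is conjugate to one given by a point of $C$. Since $\tr xy^{-1}=2-u$ and $xy^{-1}$ lies in the commutator subgroup, a point of $C$ gives a reducible representation exactly when $u=0$.

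On $C$ the matrix $\lng$ commutes with $x$, so it is upper triangular, and we let $L$ be its upper left entry. Let $\widetilde C$ be the smooth projective model of $C$, which may be disconnected. Its points over $M=0$ and $M=\infty$ are the {\sl ideal points}.

\section{The surgery formula}\label{surgery}

In this section we compute $\cas(Y_{p/q})$ by sorting the zeros of
$$F=M^pL^q-1$$
on $\widetilde C$. Until Theorem \ref{main} we assume that $\be$ is odd. We write
$$\de=M-M^{-1},\qquad \mu=-\de^2=2-t-t^{-1},\qquad z=\ii/\de,$$
so that $z^2=1/\mu$ and $z$ is a local coordinate at both $M=0$ and $M=\infty$.

\subsection{The eigenvalue of the longitude}
We first pass to a basis in which the meridian is diagonal. For $M\neq\pm1$ and $\si^2+\tau^2=-1$, put
$$x=\begin{pmatrix}M&0\\0&M^{-1}\end{pmatrix},\quad h=\begin{pmatrix}\si&\tau\\\tau&-\si\end{pmatrix},\quad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad y=hxh^{-1}.$$
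Then $h^2=-I$, $Jx=x^{-1}J$, $Jh=-hJ$, and $\tr xy^{-1}=2-u$ with $u=\de^2\tau^2$. If $\si\tau\neq0$, the pair $(x,y)$ is irreducible and is conjugate to the pair in \eqref{riley}. If $\tau=0$ then $y=x$. If $\si=0$ then $y=x^{-1}$ and $xw\neq wy$.

The matrix
$$Z=wh=\pm\, hx^{\ep_1}hx^{\ep_2}\cdots hx^{\ep_{\al-1}}h$$
is a palindromic product of symmetric matrices, so it is symmetric. Its entries are homogeneous of odd degree $\al$ in $(\si,\tau)$, and conjugation by $\operatorname{diag}(1,-1)$ changes the sign of $\tau$. Therefore, with $v=\tau^2$,
$$Z_{12}=\tau\,\Phi(t,v),\qquad Z_{11}=\si\,G(t,v),\qquad \Phi,G\in\ZZ[t^{\pm1},v],$$
and $G(t,0)=t^{\ep/2}$. Since $xw-wy=(xZ-Zx)h^{-1}$, the knot relation holds exactly when $Z$ is diagonal. Comparing determinants with \eqref{riley} gives $u\Phi^2=u\phi^2$, so $\Phi(t,v)=\pm\phi(t,u)$. Finally $ww^*=whwh^{-1}=-Z^2$, so when the relation holds, the upper left entry of $\lng$ is
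\begin{equation}\label{square}
L=-t^{-\ep}Z_{11}^2=t^{-\ep}(1+v)\,G(t,v)^2 .
\end{equation}

Define $W_0=xh$, $W_\infty=J$, and $W_{r\oplus r'}=W_rW_{r'}$ for Farey neighbors $0\leq r<r'\leq\infty$ with mediant $r\oplus r'$. Put $f(r)=\tr W_r$. Then
$$f(\infty)=0,\quad f(0)=\de\si,\quad f(1)=-\de\tau,\quad\text{so}\quad f(0)^2+f(1)^2=\mu,\quad f(1)^2=u.$$
More generally, for a primitive vector $V\in\ZZ^2$, let $f(V)$ be the trace of a primitive word in $W_\infty,W_0$ with exponent sums $V$. All such words are conjugate, and for each basis $V,V'$ of $\ZZ^2$ the trace identity gives
\begin{equation}\label{trace}
f(V+V')+f(V-V')=f(V)f(V').
\end{equation}
Let $P_r=x^{-1}W_r$, and let $\kappa(r)=P_r^{12}/P_r^{21}$ be the ratio of its off-diagonal entries. The matrices $P_0=h$ and $P_1=hJ$ are symmetric, so $\kappa(0)$ and $\kappa(1)$ equal $1$ when defined.

\begin{lemma}\label{edge}
\begin{enumerate}
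\item[(i)] If $f(r)^2\neq\mu$, then $\kappa(r)$ is defined and nonzero.
\item[(ii)] Let $r<r'$ be neighbors with $f(r)^2,f(r')^2\neq\mu$. Put $f^+=f(r\oplus r')$ and $f^-=f(r)f(r')-f^+$. Then
$$\frac{\kappa(r')}{\kappa(r)}=t^{-1}\,\frac{tf^++f^-}{f^++tf^-}.$$
\item[(iii)] We have $f(\be/\al)=\pm f(1)\phi$. If this vanishes, then the knot relation holds and $\kappa(\be/\al)=t^\ep L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrices $P_0,P_1,P_\infty$ have trace zero. The identities
$$W_r^2W_{r'}=f(r)W_rW_{r'}-W_{r'},\qquad W_rW_{r'}^2=f(r')W_rW_{r'}-W_r$$
show inductively that every $P_r$ has trace zero. Its diagonal is therefore $(f(r)/\de,-f(r)/\de)$, and $P_r^{12}P_r^{21}=f(r)^2/\mu-1$. This proves (i). The diagonal entries of $P_{r\oplus r'}=P_rxP_{r'}$ give
$$\mu P_r^{12}P_{r'}^{21}=f^++tf^-,\qquad \mu P_r^{21}P_{r'}^{12}=f^++t^{-1}f^-,$$
which proves (ii). The word $W_{\be/\al}$ is the lower Christoffel word of slope $\be/\al$ (see \cite{BLRS}), namely
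$$W_{\be/\al}=\prod_{i=0}^{\al-1}xh\,J^{\lfloor(i+1)\be/\al\rfloor-\lfloor i\be/\al\rfloor}.$$
Moving each $J$ to the right and using that $\be$ is odd, we obtain $P_{\be/\al}=\pm ZJ$. Hence $f(\be/\al)=\pm\de Z_{12}$. If this is zero, then $\kappa(\be/\al)=-Z_{11}/Z_{22}=-Z_{11}^2$, and (iii) follows from \eqref{square}.
\end{proof}

A {\sl label} of an expansion $\bn$ is a sequence of integers $\bj=(j_1,\dots,j_k)$ with $0<j_i<|n_i|$. There are $\wt(\bn)$ labels. A label is {\sl trivial} if $j_i=|n_i|/2$ for all $i$, so exactly one pair $(\bn,\bj)$ is trivial. Given $(\bn,\bj)$, take variables $\theta_1,\dots,\theta_k$ and $a_{k+1}$, put $a_0=0$ and $a_i=2\cos\theta_i$ for $1\leq i\leq k$, and consider the equations
\begin{equation}\label{system}
n_i\Big(\theta_i-\frac{\pi j_i}{|n_i|}\Big)=\psi_i^-+\psi_i^+,\qquad
\psi_i^\pm=\arcsin\frac{z\,a_{i\pm1}\sin\theta_i}{\sqrt{1-z^2a_i^2}}\qquad(1\leq i\leq k).
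\end{equation}
Also put
$$B_i=z^{-1}\sqrt{4-z^2\big(4a_i^2+4a_{i+1}^2-a_i^2a_{i+1}^2\big)}\qquad(0\leq i\leq k).$$
All branches are principal.

\begin{proposition}\label{chain}
Suppose that \eqref{system} holds with $\sin\theta_i\neq0$, $|a_i|\leq3$, and all $za_i$ sufficiently small. Then there are $\si,\tau$, and signs $\eta_0,\dots,\eta_{k+1}$ depending only on $(\bn,\bj)$, such that
\begin{equation}\label{values}
f(V_i)=\eta_ia_i,\qquad f(V_{i+1}\pm V_i)=\tfrac12\eta_i\eta_{i+1}(a_ia_{i+1}\pm B_i).
\end{equation}
If moreover $a_{k+1}=0$, then the knot relation holds and
\begin{equation}\label{product}
M^{N_\bn}L=(-1)^k\prod_{i=1}^{k-1}\frac{1+\xi_i}{1-\xi_i},\qquad \xi_i=\frac{t+1}{t-1}\cdot\frac{a_ia_{i+1}}{B_i}.
\end{equation}
\end{proposition}

\begin{proof}
Put $b_i=f(V_{i+1}+V_i)-f(V_{i+1}-V_i)$. By \eqref{trace}, it is enough for \eqref{values} to show that $f(V_i)=\eta_ia_i$ and $b_i=\eta_i\eta_{i+1}B_i$. We have $f(V_0)=0$, and $(f(V_1),b_0)$ equals $(f(0),-2f(1))$ if $n_0=0$ and $(f(1),2f(0))$ if $n_0=1$. Since $a_1^2+B_0^2/4=\mu$, there is a unique choice of $\si,\tau$ with $(f(V_1),b_0)=(a_1,B_0)$. We take $\eta_0=\eta_1=1$.

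For the inductive step, let $A=2z^{-1}\sqrt{1-z^2a_i^2}$. Direct calculation gives
$$B_i\pm2\ii a_{i+1}\sin\theta_i=Ae^{\pm\ii\psi_i^+},\qquad -B_{i-1}\pm2\ii a_{i-1}\sin\theta_i=-Ae^{\mp\ii\psi_i^-}.$$
Put $\zeta=\eta_ie^{\ii\theta_i}$ and $g_m=f(mV_i-V_{i-1})$. By \eqref{trace}, $g_{m+1}+g_{m-1}=(\zeta+\zeta^{-1})g_m$. Hence the sequence $g_{m+1}-g_{m-1}\pm(\zeta-\zeta^{-1})g_m$ is geometric with ratio $\zeta^{\pm1}$. Comparing its terms at $m=0$ and $m=n_i$, and then using \eqref{system}, we find
\begin{align*}
b_i\pm2\ii\eta_if(V_{i+1})\sin\theta_i
&=\eta_{i-1}\eta_i\,\zeta^{\pm n_i}(-B_{i-1}\pm2\ii a_{i-1}\sin\theta_i)\\
&=\eta_i\eta_{i+1}(B_i\pm2\ii a_{i+1}\sin\theta_i),
\end{align*}
where $\eta_{i+1}=(-1)^{j_i+1}\eta_{i-1}\eta_i^{n_i}$. As $\sin\theta_i\neq0$, this proves \eqref{values}.

Now suppose $a_{k+1}=0$. For $1\leq i\leq k$, the mediant of $r_i$ and $r_{i+1}$ is represented by $V_{i+1}+\sgn(n_i)V_i$. For either sign of $n_i$, Lemma \ref{edge}(ii) gives
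$$\frac{\kappa(r_{i+1})}{\kappa(r_i)}=t^{-\sgn n_i}\,\frac{tf(V_{i+1}+V_i)+f(V_{i+1}-V_i)}{f(V_{i+1}+V_i)+tf(V_{i+1}-V_i)}=-t^{-\sgn n_i}\,\frac{1+\xi_i}{1-\xi_i}.$$
Multiply these equations, using $\kappa(r_1)=1$, $\kappa(r_{k+1})=t^\ep L$ and $\xi_k=0$. The result is \eqref{product} with $t^{\ep+s(\bn)}$ in place of $M^{N_\bn}$. To identify $\ep$, apply this to the trivial pair and its solution $\theta_i=\pi/2$. There $n_0=1$ and $f(1)=0$, so $y=x$ and $L=1$. Thus $t^{\ep+s_0}=1$ for all $t\neq0,1$, and $\ep=-s_0$.
\end{proof}

\subsection{Ideal points}
We now parametrize $\widetilde C$ near each ideal point. Set $a_{k+1}=0$. At $z=0$ the system \eqref{system} has the solution $\theta_i=\pi j_i/|n_i|$, with Jacobian $\operatorname{diag}(n_1,\dots,n_k)$. It therefore has a unique holomorphic solution $\theta_i(z)$ near $z=0$. With this solution, define
\begin{equation}\label{Psi}
\Psi_{\bn,\bj}(z)=\sum_{i=1}^{k-1}\artanh\Big(\sqrt{1-4z^2}\;\frac{a_ia_{i+1}}{B_i}\Big).
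\end{equation}
The Taylor coefficients lie in a cyclotomic field and can be found by iterating \eqref{system}. Put $\ga_i=\cos(\pi j_i/|n_i|)$ and $\ga_0=\ga_{k+1}=0$. Then
$$a_i=2\ga_i-4z(1-\ga_i^2)(\ga_{i-1}+\ga_{i+1})/n_i+O(z^2)$$
and $\Psi_{\bn,\bj}=\frac z2\sum a_ia_{i+1}+O(z^3)$. Hence
\begin{equation}\label{taylor}
\Psi_{\bn,\bj}(z)=2z\sum_{i=1}^{k-1}\ga_i\ga_{i+1}-4z^2\sum_{i=1}^k\frac{(1-\ga_i^2)(\ga_{i-1}+\ga_{i+1})^2}{n_i}+O(z^3).
\end{equation}
The next result refines Ohtsuki's count of ideal points \cite{O}, as well as the fact that the limiting eigenvalue of a boundary slope of $K$ is $\pm1$ \cite{CCGLS}.

\begin{proposition}\label{ideal}
The curve $C$ is reduced. Over each of $M=\infty$ and $M=0$ there are $d$ ideal points, and $z$ is a local coordinate at all of them. The nontrivial pairs $(\bn,\bj)$ map two-to-one onto each of these two sets, and near the point assigned to $(\bn,\bj)$ we have
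$$M^{N_\bn}L=(-1)^{N_\bn/2}\exp\big(\pm2\Psi_{\bn,\bj}(z)\big),$$
with the plus sign at $M=\infty$ and the minus sign at $M=0$.
\end{proposition}

\begin{proof}
Work near $M=\infty$ or near $M=0$. Proposition \ref{chain} assigns to $(\bn,\bj)$ a meromorphic germ $u(z)=f(1)^2$ with $f(1)\phi=0$. If $n_0=0$, then $f(1)$ has a pole. If $n_0=1$ and $f(1)=a_1$ vanishes identically, then \eqref{system} shows successively that all the $a_i$ vanish, so the label is trivial. Thus each nontrivial pair gives a root $u(z)$ of $\phi$.

Suppose that $(\bn,\bj)$ and $(\bn',\bj')$ give the same root. The root determines $f(0)$ and $f(1)$ up to sign, so by \eqref{trace} we have $f'=\chi f$ for some homomorphism $\chi\colon\ZZ^2\to\{\pm1\}$. If $\bn\neq\bn'$, let $i\geq0$ be the first index at which they differ. Both $n_i$ and $n_i'$ are at distance less than one from the same number, so $V'_{i+1}=V_{i+1}\pm V_i$. By \eqref{values}, $f(V'_{i+1})$ has a pole while $f'(V'_{i+1})$ does not, a contradiction. Hence $\bn=\bn'$. Since $zB_i$ and $zB_i'$ both tend to $2$, the second equation in \eqref{values} shows that the sign $\chi(V_i)\eta_i\eta_i'$ is independent of $i$. The first equation then gives $a_i'=\pm a_i$, with the same sign for all $i$. So either $\bj'=\bj$, or $j_i'=|n_i|-j_i$ for all $i$.

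By Lemma \ref{moment} there are $\al-1=2d$ nontrivial pairs, and we have shown that each root arises at most twice. Since $\phi$ has degree $d$ in $u$, it has $d$ distinct roots meromorphic in $z$, and each arises exactly twice. This proves everything but the last formula, which follows from \eqref{product}, \eqref{slope} and $(t+1)/(t-1)=\pm\sqrt{1-4z^2}$.
\end{proof}

\subsection{Parabolic points and multiplicities}
In this subsection we relate the zeros of $F$ to the characters of $Y_{p/q}$. The first step adapts the parity argument of \cite[Proposition 2.1]{BC2}.

\begin{proposition}\label{parabolic}
The function $F$ does not vanish identically on any component of $C$. The sum of its orders at the points of $\widetilde C$ over $M=\pm1$ is $d$ if $p$ is odd and $0$ if $p$ is even. None of these points gives a representation of $\pi_1Y_{p/q}$.
\end{proposition}

\begin{proof}
The proof of \cite[Proposition 2.1]{BC2} shows that at a point of $C$ with $M=\pm1$, in the basis of \eqref{riley}, we have $\lng=\left(\begin{smallmatrix}-1&2c\\0&-1\end{smallmatrix}\right)$ with $c$ an algebraic integer. So $F$ vanishes there exactly when $M^p(-1)^q=1$. This happens for neither value of $M$ if $p$ is even, and for exactly one if $p$ is odd. In that case the upper right entry $b$ of $x^p\lng^q$ takes the value $pM-2qc$, which is nonzero because $p$ is odd. Hence $x^p\lng^q\neq I$.

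Since $x^p\lng^q$ commutes with $x$, the identity $M^pL^q-M^{-p}L^{-q}=b\,\de$ holds on $C$. So at a zero of $F$ over $M=\pm1$, the functions $F$ and $M\mp1$ have the same order. These orders sum to $d$, because $M\colon C\to\CC^*$ is finite of degree $d$. Finally, every component of $C$ has a point over $M=1$, and $F$ has finite order there.
\end{proof}

\begin{proposition}\label{mult}
The set $X^*(Y_{p/q})$ is finite, and $2\cas(Y_{p/q})$ is the sum of the orders of $F$ at the non-ideal points of $\widetilde C$ with $M\neq\pm1$ and $u\neq0$.
\end{proposition}

\begin{proof}
By Proposition \ref{parabolic}, the characters $\chi\in X^*(Y_{p/q})$ correspond bijectively to the pairs $(M^{\pm1},u)$ of zeros of $F$ on $C$ with $M\neq\pm1$ and $u\neq0$, and there are finitely many of these. Let $P$ be either point of the pair corresponding to $\chi$.

As the $X^*(H_i)$ are smooth, $m_\chi$ is the length at $\chi$ of their scheme-theoretic intersection \cite[Proposition 8.2]{F}. Let $A$ be an Artin local $\CC$-algebra. The irreducible representations form principal $PSL(2,\CC)$-bundles over $X^*(H_i)$ and $X^*(\partial H_1)$. By van Kampen's theorem, the $A$-points of the intersection at $\chi$ are therefore the conjugacy classes of representations $\pi_1Y_{p/q}\to SL(2,A)$ whose reduction has character $\chi$. Such a class is determined by $\tr x=\tr y$ and $\tr xy^{-1}$. Since $M\neq\pm1$ at $P$, it has a unique representative of the form \eqref{riley} with $(M,u)\in A^2$ reducing to $P$.

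By \eqref{riley}, the knot relation over $A$ is equivalent to $\phi=0$. When it holds, $x$ and $\lng$ are simultaneously diagonalizable over $A$, since $\de$ is a unit. So $x^p\lng^q=I$ is equivalent to $F=0$. Thus $m_\chi=\dim\mathcal O_{C,P}/(F)$. As $C$ is reduced, this is the sum of the orders of $F$ at the points of $\widetilde C$ over $P$.
\end{proof}

\subsection{Reducible points}
The remaining points of $C$ are the points $(M_0,0)$ for which $t_0=M_0^2$ is a root of $\Delta$. At such a point $t_0\neq\pm1$ and $L=1$, so $F$ vanishes exactly when $M_0^p=1$. We begin with $p=0$. Both $\phi$ and $L$ lie in $\ZZ[t^{\pm1},u]$, and we let $\iota(t_0)\geq1$ be the intersection number of the curves $\phi=0$ and $L=1$ at $(t,u)=(t_0,0)$.

\begin{proposition}\label{zero}
Let $t_0$ be a root of $\Delta$ of multiplicity $m$. If $C$ is smooth at $(M_0,0)$, which is always so when $m=1$, then $\iota(t_0)=2m-1$.
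\end{proposition}

\begin{proof}
Take the even expansion with its trivial label, let $M$ be near any value other than $0,\pm1$, and put $\omega=1/z$. For small $a_1$ and $\theta_i$ near $\pi/2$, the equations \eqref{system} successively determine $a_2,\dots,a_{k+1}$ as odd holomorphic functions of $a_1$. Linearizing, we get $a_i=c_i(\omega)a_1+O(a_1^3)$, where
\begin{equation}\label{cont}
c_0=0,\qquad c_1=1,\qquad c_{i+1}+c_{i-1}=-\tfrac12n_i\,\omega\,c_i .
\end{equation}
By \eqref{values} and Lemma \ref{edge}(iii), $u=a_1^2$ and $\phi=\pm a_{k+1}/a_1$. In particular,
\begin{equation}\label{alex}
\phi(t,0)=\pm c_{k+1}(\omega),\qquad\text{where }\omega^2=2-t-t^{-1}.
\end{equation}
On $C$ near $(M_0,0)$, Equation \eqref{product} gives
$$\log L=u\Big(\frac{t+1}{(t-1)\omega}\sum_{i=1}^{k-1}c_ic_{i+1}+O(u)\Big).$$
Multiply \eqref{cont} by $c_i$ and sum over $i$, and do the same with its derivative in $\omega$. This yields
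$$2\sum_{i=1}^{k-1}c_ic_{i+1}+c_kc_{k+1}=-\frac\omega2\sum_{i=1}^kn_ic_i^2=\omega\,(c_{k+1}'c_k-c_{k+1}c_k').$$
Now $\omega$ is a nonzero local coordinate near $t_0$, and $c_k$ and $c_{k+1}$ have no common root. So $\sum_{i<k} c_ic_{i+1}$ vanishes to order exactly $m-1$ at $t_0$. If $m=1$, then $u$ is a local coordinate on $C$ and $\log L$ has order one. If $m>1$ and $C$ is smooth, then $t$ is a local coordinate, $u$ has order $m$, and $\log L$ has order $2m-1$.
\end{proof}

For $p\neq0$ only roots of unity contribute, and the answer is simpler.

\begin{proposition}\label{cyclo}
Let $t_0=M_0^2$ be a root of unity with $\Delta(t_0)=0$. Then $t_0$ is a simple root, and its order is twice an odd number. If $M_0^p=1$, then $4\mid p$ and $F$ has a simple zero at the smooth point $(M_0,0)$ of $C$.
\end{proposition}

\begin{proof}
Let $\nu\geq3$ be the order of $-t_0$. By Galois conjugation, $-e^{2\pi\ii/\nu}$ is a root of $\Delta$, so \eqref{alex} gives $c_{k+1}(\omega)=0$ for $\omega=2\cos(\pi/\nu)$. The Hecke group generated in $PSL(2,\RR)$ by
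$$S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&\omega\\0&1\end{pmatrix}$$
has presentation $\langle S,T\mid S^2=(ST)^\nu=1\rangle$, and the stabilizer of $\infty$ is generated by $T$ \cite{He}. By \eqref{cont}, $c_{k+1}$ is the upper left entry of $g=T^{-n_k/2}S\cdots T^{-n_1/2}S$. Hence $Sg$ fixes $\infty$ and is a power of $T$. If $\nu$ were even, counting the letters $S$ modulo 2 would define a homomorphism, and $k+1$ would be even. But the even expansion has even length. So $\nu$ is odd, $t_0$ has order $2\nu$, and $M_0$ has order $4\nu$.

By Murasugi's congruence \cite{Mu} (see also \cite{KP}), there is an odd $l$ such that $\Delta(t)\equiv(t^l-1)/(t-1)\pmod2$, up to a power of $t$. The right side is separable modulo 2. So if $\mathfrak p$ is a prime of $\ZZ[t_0]$ over 2, then $\Delta'(t_0)\notin\mathfrak p$. It follows that $t_0$ is simple, that $v$ is a local coordinate on $C$ at $(M_0,0)$, and that $dt/dv=-\Phi_v/\Phi_t$ is $\mathfrak p$-integral there.

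If $M_0^p=1$, then $4\mid p$ and $q$ is odd. By \eqref{square} and $G(t,0)=t^{\ep/2}$, at $(M_0,0)$ we have
$$\frac{d\log(M^pL^q)}{dv}=\frac p{2t_0}\,\frac{dt}{dv}+q\big(1+2t_0^{-\ep/2}G_v(t_0,0)\big)\equiv1\pmod{\mathfrak p}.$$
Hence the zero is simple.
\end{proof}

\subsection{The correction terms}
We can now collect the contributions. For $p$ divisible by four, define
$$R_p=\begin{cases}\#\{t:\Delta(t)=0,\ t^{p/2}=1\}&\text{if }p\neq0,\\[2pt] \sum_{\Delta(t_0)=0}\iota(t_0)&\text{if }p=0,\end{cases}
\qquad\quad I_{p/q}=\frac12\sum_{(\bn,\bj)}\ord_{z=0}\Psi_{\bn,\bj}.$$
The last sum is over the nontrivial pairs with $N_\bn=p/q$, so $I_{p/q}=0$ unless $p/q$ is a boundary slope. By Proposition \ref{zero}, $R_0=\deg\Delta$ when $\Delta$ has no repeated root. If $\be$ is even, the numbers $\iota(t_0)$ are taken from the mirror image.

\begin{theorem}\label{main}
For every two-bridge knot $K(\al,\be)$ and every slope $p/q$, the set $X^*(Y_{p/q})$ is finite and
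$$\cas(Y_{p/q})=\begin{cases}
\frac12\|p/q\|_T-\frac14(\al-1)&\text{if $p$ is odd,}\\[2pt]
\frac12\|p/q\|_T&\text{if }p\equiv2\pmod4,\\[2pt]
\frac12\|p/q\|_T-R_p-I_{p/q}&\text{if }p\equiv0\pmod4.
\end{cases}$$
\end{theorem}

\begin{proof}
Since $\Psi_{-\bn,\bj}(z)=-\Psi_{\bn,\bj}(-z)$, the statement is unchanged on passing to the mirror image, and we may assume $\be$ is odd. By Proposition \ref{parabolic}, $F$ has as many zeros as poles on $\widetilde C$.

The poles are ideal points. At the two ideal points assigned to $(\bn,\bj)$ in Proposition \ref{ideal}, the function $M^pL^q$ is a unit times $M^{p-N_\bn q}$. These two points thus contribute $|p-N_\bn q|$ poles, and by \eqref{norm} the total is $\|p/q\|_T$.

By the same proposition, $F$ vanishes at these two points exactly when $p/q=N_\bn\equiv0\pmod4$, and then its order at each is $\ord\Psi_{\bn,\bj}$. So the ideal points account for $2I_{p/q}$ zeros if $4\mid p$, and for none otherwise. By Proposition \ref{cyclo} and the definition of $\iota$, the reducible points account for $2R_p$ zeros if $4\mid p$, and for none otherwise. Propositions \ref{parabolic} and \ref{mult} count the remaining zeros.
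\end{proof}

\begin{remark}
We have $I_N>0$ at every nonzero boundary slope $N\in4\ZZ$, and $R_0>0$ always. So when $4\mid p$, Equation \eqref{old} holds only at admissible slopes. For instance, 12--surgery on the trefoil $K(3,1)$ has invariant $3-2=1$, and 0--surgery on the figure eight knot has invariant $4-2=2$. The proof of \cite[Theorem 2.9]{BC2} applies \eqref{old} at the slope $0$ of a twist knot, where it needs this correction. The conclusion of that theorem is unaffected, by Theorem \ref{nontriv} below.
\end{remark}

\section{Applications}\label{apps}

In this section $\be$ may have either parity. We first bound the invariant from below, and then examine the term $I_N$ at the largest boundary slope.

\subsection{A sharp nontriviality result}
For $4\nmid p$, the bound comes from the following estimate of the seminorm.

\begin{proposition}\label{lower}
If $K(\al,\be)$ is hyperbolic, then $\|p/q\|_T\geq\frac53(\al-1)\,q$.
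\end{proposition}

\begin{proof}
We may assume $q>0$ and, passing to the mirror image if necessary, $2\leq\be<\al/2$. Let $D(\rho)=\sum_\bn\wt(\bn)|s(\bn)-\rho|$. For $\rho=s_0+p/(2q)$, Equation \eqref{norm} gives
$$\|p/q\|_T=q\big(D(\rho)-|\rho-s_0|\big)\geq q\big(D(\rho)-|\rho|-|s_0|\big).$$
It suffices to prove that $D(\rho)-|\rho|\geq2(\al-1)$ and that $|s_0|\leq(\al-1)/3$.

The function $D(\rho)-|\rho|$ is linear between consecutive integers, so we may take $\rho\in\ZZ$. Grouping the expansions by $n_0$ and using Lemma \ref{moment}, we get
$$D(\rho)\geq|\al-1-(\al-\be)\rho|+|\al-1+\be\rho|\geq\al|\rho|.$$
The first inequality settles $\rho=0$ and $\rho=-1$, and the second settles $|\rho|\geq2$. For $\rho=1$, let $n=\lfloor\al/\be\rfloor$ and divide the group $n_0=0$ further according to whether $n_1=n$ or $n_1=n+1$. On these two parts, $\sum\wt(\bn)(s(\bn)-1)$ equals $-(n-1)(\be-1)$ and $n(\be-1)$. Since $\al\leq n\be+\be-1$, we obtain
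$$D(1)\geq(2n-1)(\be-1)+(\al-1+\be)\geq2\al-1+(n-1)(\be-2)\geq2\al-1.$$

As $K$ is hyperbolic, its even expansion is not $\pm(2,\dots,2)$. Let $i$ be the first index at which either $|n_i|\geq4$, or $i\geq2$ and $n_{i-1}n_i<0$. Then $\al_{i-1}=i-1$ and $\al_i=i$. By \eqref{denom}, $\al_{i+1}\geq3i+1$ in the first case and $\al_{i+1}\geq3i-1$ in the second. In both cases $\al_{i+1}-\al_i\geq3$, and the later differences are no smaller. So either $\al\geq3k+1$ and $|s_0|\leq k$, or $\al\geq3k-1$ and $|s_0|\leq k-2$.
\end{proof}

\begin{theorem}\label{nontriv}
If $K(\al,\be)$ is hyperbolic and $p/q\neq1/0$, then
$$\cas(Y_{p/q})\geq\frac{\al-1}2,$$
with equality if and only if $Y_{p/q}$ is toroidal. For the torus knot $K(\al,1)$, the invariant is zero if $|p-2\al q|\leq1$ and is at least $(\al-1)/2$ otherwise.
\end{theorem}

\begin{proof}
First let $4\mid p$, with $K$ arbitrary. Here we use the binary dihedral representations (cf.\ \cite{Kl}). Modulo $M^2+1$ we have $x^2=y^2=-I$, so $w^*=w^{-1}$ and $x^p=\lng=I$. Thus $F$ is divisible by $M^2+1$, and it has at least $2d$ zeros over $M=\pm\ii$. These have $u\neq0$ because $\Delta(-1)\neq0$. By Proposition \ref{mult}, $\cas(Y_{p/q})\geq d$, and the inequality is strict if some irreducible representation of $\pi_1Y_{p/q}$ has $\tr x\neq0$. This is the case if $Y_{p/q}$ is hyperbolic, since the holonomy lifts to $\SLC$ \cite[Proposition 3.1.1]{CS} and the group is torsion-free.

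For $K(\al,1)$ we have $\|p/q\|_T=d\,|p-2\al q|$. The number $p-2\al q$ is odd if $p$ is odd, is divisible by four if $p\equiv2\pmod4$, and is congruent to $2$ modulo $4$ if $4\mid p$. The claim now follows from Theorem \ref{main} and the previous paragraph.

Next let $K$ be hyperbolic. If $4\nmid p$, then Theorem \ref{main} and Proposition \ref{lower} give $\cas(Y_{p/q})\geq\frac7{12}(\al-1)>d$. By \cite[Theorem 1.1]{BW} and geometrization, the toroidal slopes are the numbers $N_\bn$ with $\bn$ of length two, and any other nontrivial slope with nonhyperbolic surgery is $\pm1$, $\pm2$ or $\pm3$. The toroidal slopes are divisible by four by \eqref{slope}. It therefore remains to prove that $\cas(Y_N)\leq d$ when $N=N_\bn$ and $\bn$ has length two.

Let $\ell$ and $m$ be the absolute values of the two entries, named so that $m$ is even. Then $K$ is a double twist knot with $\al=\ell m\pm1$, and \cite[Theorems 2.6 and 2.7]{BC2} give
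$$\|N\|_T=\begin{cases}\al-1+(\ell-1)m&\text{if $\ell$ is odd,}\\ \al-1+\ell m&\text{if $\ell$ is even.}\end{cases}$$
By \eqref{taylor}, each nontrivial label of $\bn$ contributes at least one to $2I_N$, and at least two if $\ga_1\ga_2=0$. If $\ell$ is odd, this gives
$$2I_N\geq(\ell-1)(m-1)+(\ell-1)=(\ell-1)m.$$
If $\ell$ is even, it gives
$$2I_N\geq(\ell-1)(m-1)-1+(\ell-2)+(m-2)=\ell m-4.$$
In that case $N=0$ and $\Delta$ has two distinct roots $t_0^{\pm1}$, so also $2R_0\geq4$. In both cases Theorem \ref{main} gives $2\cas(Y_N)\leq\al-1$.
\end{proof}

\begin{remark}
The proof shows that every irreducible representation of a toroidal surgery on a hyperbolic two-bridge knot has $\tr x=0$, and is thus binary dihedral. For the surgeries of slope $\pm4$ on twist knots this is due to Tran and Yamaguchi \cite{TY}.
\end{remark}

\subsection{The largest boundary slope}
Exactly one expansion of $\be/\al$ has all entries positive, namely the one obtained by always rounding up. For this expansion the orders of vanishing can be read from \eqref{taylor}. Let $Q(\bn)$ be the number of labels $\bj$ such that
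\begin{equation}\label{cosines}
\sum_{i=1}^{k-1}\cos\frac{\pi j_i}{n_i}\,\cos\frac{\pi j_{i+1}}{n_{i+1}}=0.
\end{equation}

\begin{proposition}\label{extreme}
Let $\bn$ be the positive expansion. Then $N=N_\bn$ is the largest boundary slope of $K$. If $k$ is even and some $n_i$ is odd, then $N$ is a positive multiple of four and
$$\cas(Y_N)=\frac{k\al}2-\frac N4-R_N-\frac{\wt(\bn)+Q(\bn)}2 .$$
\end{proposition}

\begin{proof}
Define $H$ on $\QQ\cap[0,1]$ by $H(0)=0$, $H(1)=1$, and $H(r\oplus r')=H(r)+1$ for neighbors $r<r'$. By induction, $H(r')\leq H(r)+1$ for all such neighbors. In the path of any expansion the denominators increase, so for $i\geq1$ the vertex $r_{i+1}$ is the mediant of $r_i$ and one of its neighbors. Hence $H$ increases by one at each positive entry and does not decrease at a negative entry. It follows that $H(\be/\al)=k$, and that $s(\bn')<k$ for every other expansion $\bn'$. So $N$ is the largest boundary slope, and only $\bn$ has this slope.

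Under the further hypotheses, $\bn$ is not the even expansion, so $N>0$, and $4\mid N$ by \eqref{slope}. By Lemma \ref{moment},
$$\|N\|_T=-\frac N2+\sum_{\bn'}\wt(\bn')\big(k-s(\bn')\big)=k\al-\frac N2.$$
Since all $n_i$ are positive, the coefficient of $z^2$ in \eqref{taylor} vanishes only if $\ga_{i-1}+\ga_{i+1}=0$ for $1\leq i\leq k$. As $\ga_0=\ga_{k+1}=0$ and $k$ is even, this forces every $\ga_i$ to vanish, which is impossible when some $n_i$ is odd. Thus $\Psi_{\bn,\bj}$ has order two if \eqref{cosines} holds and order one otherwise. Hence $2I_N=\wt(\bn)+Q(\bn)$, and Theorem \ref{main} applies.
\end{proof}

For example, the knot $6_1=K(9,4)$ has $\bn=(3,2,2,2)$, $N=8$, $R_8=0$ and $\wt(\bn)=Q(\bn)=2$. Its 8--surgery has invariant $14$, whereas $\frac12\|8\|_T=16$.

\subsection{The complexity of the invariant}
We finish by showing that the boundary slopes divisible by four are computationally harder than the others. We use the theorem of Cai, Guo and Williams \cite{CGW} that counting the proper 3-edge-colorings of a cubic graph, with multiple edges allowed, is $\#\mathrm P$-hard under polynomial-time Turing reductions.

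\begin{theorem}\label{hard}
Consider the problem of computing $\cas(Y_{p/q})$ from a 4-plat diagram of a two-bridge knot and a slope $p/q$.
\begin{enumerate}
\item[(i)] If $p/q$ is not a boundary slope divisible by four, the problem can be solved in polynomial time.
\item[(ii)] In general the problem is $\#\mathrm P$-hard, even when $p/q$ is the largest boundary slope.
\end{enumerate}
\end{theorem}

\begin{proof}
The path of every expansion lies in the chain of Farey triangles joining $\infty$ to $\be/\al$, whose length is at most linear in the number of crossings. Along a path the denominators increase, and each $n_i$ is determined by $r_{i-1},r_i,r_{i+1}$. So dynamic programming over the edges of the chain finds $s_0$, the total weight of each boundary slope, and hence $\|p/q\|_T$, in polynomial time. We obtain $\Delta$ from \eqref{cont} and \eqref{alex}. For $p\neq0$ we obtain $R_p$ by testing which cyclotomic polynomials of degree at most $\deg\Delta$ divide $\Delta$. Since $0$ is a boundary slope, (i) follows from Theorem \ref{main}.

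For (ii), let $\Gamma$ be a loopless cubic graph with vertex set $\mathcal V$ and edge set $\mathcal E$, and let $c(\Gamma)$ be its number of proper 3-edge-colorings. Replacing $\Gamma$ by six disjoint copies raises $c(\Gamma)$ to the sixth power, so we may assume that $12$ divides $|\mathcal V|$. Assign to the vertices distinct primes $\ell_v\geq11$, as small as possible. Let $\bn$ be the concatenation of the blocks
$$(\ell_v,7,\ell_{v'},2,2)\quad\text{for each edge }vv',\qquad\qquad(3,\ell_v,2,2)\quad\text{for each vertex }v.$$
Since $|\mathcal E|=3|\mathcal V|/2$, the length $k=5|\mathcal E|+4|\mathcal V|$ is even. Write $[n_1,\dots,n_k]=\al/\be$. Then $\al$ is the upper left entry of $\prod_i\left(\begin{smallmatrix}n_i&-1\\1&0\end{smallmatrix}\right)$. Modulo 2, each pair $(2,2)$ contributes the identity, and each odd entry contributes the same matrix of order three. The number $3|\mathcal E|+2|\mathcal V|$ of odd entries is divisible by three, so $\al$ is odd. Thus $\bn$ is the positive expansion of a two-bridge knot, and it gives a 4-plat diagram of size polynomial in $|\mathcal V|$. By Proposition \ref{extreme} and the first paragraph, $Q(\bn)$ can be computed from $\cas(Y_N)$ in polynomial time. It remains to prove that
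\begin{equation}\label{tait}
Q(\bn)=c(\Gamma)\cdot2^{|\mathcal E|+|\mathcal V|}\prod_{v\in\mathcal V}(\ell_v-1).
\end{equation}

For an odd prime $\ell$, let $\mathcal B_\ell=\{2\cos(2\pi i/\ell):1\leq i\leq(\ell-1)/2\}$. This set is linearly independent over $\QQ$, is permuted transitively by the Galois group, and has sum $-1$. As $j$ runs from $1$ to $\ell-1$, the number $2\cos(\pi j/\ell)$ takes each value in $\pm\mathcal B_\ell$ once. An entry $2$ has only one label, whose cosine is zero. So a label of $\bn$ is a choice of
$$g_e\in\pm\mathcal B_7\ \text{ for each edge }e,\qquad \eta_v=\pm1\ \text{ and }\ b_v\in\pm\mathcal B_{\ell_v}\ \text{ for each vertex }v,$$
together with $b_{v,e}\in\pm\mathcal B_{\ell_v}$ for each edge $e$ at $v$. Equation \eqref{cosines} becomes
$$\sum_vS_v=0,\qquad\text{where } S_v=\eta_vb_v+\sum_{e\ni v}g_e\,b_{v,e}.$$

Suppose this holds. Cyclotomic fields of distinct prime conductors are linearly disjoint. The automorphisms that move only the $\ell_v$-th roots of unity fix $S_{v'}$ for all $v'\neq v$, so they also fix $S_v$. Hence, when $S_v$ is written in terms of $\mathcal B_{\ell_v}$ over $\QQ(\mathcal B_7)$, all its coefficients are equal. There are at least five coefficients and at most four are nonzero, so $S_v=0$.

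The only expression of $1$ in terms of $\mathcal B_7$ is as minus the sum of its three elements. Considering the coefficient of $b_v$, we see that $S_v=0$ if and only if two conditions hold. The three numbers $g_e$ at $v$ must be, up to sign, the three elements of $\mathcal B_7$. Moreover $b_{v,e}$ must equal $\eta_vb_v$ if $g_e\in\mathcal B_7$, and $-\eta_vb_v$ otherwise. So a solution of \eqref{cosines} amounts to a proper coloring of the edges by $\mathcal B_7$, together with free choices of the signs of the $g_e$, of the $\eta_v$, and of the $b_v$. This proves \eqref{tait}.
\end{proof}

\end{document}
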